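\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dom}{dom}
\def\D{\mathcal{D}}
\def\E{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}
\title{Besov spaces and linear semigroups beyond the critical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact Ahlfors regular metric space, we determine up to which smoothness the Lipschitz-Besov spaces $\Lambda^{p,q}_s(K)$ are the heat Besov spaces of some Markov semigroup. The threshold is a capacity exponent of the space, and it is approached by stable-like jump processes. On the Sierpinski gasket, the Vicsek set and the Sierpinski carpet, it is the smoothness of the first order Sobolev space. We also prove that for $p\neq2$ this Sobolev space is not the domain of the generator of any strongly continuous semigroup on $L^p$, nor of any fractional power of such a generator.
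\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper asks which Lipschitz-Besov spaces on a fractal can be produced by a linear semigroup. We work on a compact metric space $(K,d)$ of diameter $1$, with a Borel probability measure $\mu$ such that $\mu(B_t(x))\asymp t^{d_H}$ for $0<t\leq1$, where $d_H>0$. We fix $1<p<\infty$ and compare two families of spaces. The Lipschitz-Besov spaces depend only on $d$ and $\mu$,
\[\Lambda^{p,q}_s(K)=\Big\{f\in L^p(K):\int_0^1\Big(\int_Kt^{-d_H}\int_{B_t(x)}\frac{|f(x)-f(y)|^p}{t^{sp}}d\mu(y)d\mu(x)\Big)^{q/p}\frac{dt}{t}<\infty\Big\}.\]
The heat Besov spaces depend on a symmetric Markov semigroup $e^{-tL}$ of order $\beta$,
\[B^{p,q}_s(L)=\Big\{f\in L^p(K):\int_0^1\big(t^{-s/\beta}\|(tL)^me^{-tL}f\|_{L^p(K)}\big)^q\frac{dt}{t}<\infty\Big\},\qquad m>s/\beta.\]
Having order $\beta$ means, roughly, that the process needs time $\rho^\beta$ to travel a distance $\rho$; see Definition \ref{def22}.

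The question of when
\begin{equation}\label{eqn11}
B^{p,q}_s(L)=\Lambda^{p,q}_s(K)
\end{equation}
goes back to Hu and Z\"ahle \cite{HZ} and Pietruska-Pa\l uba \cite{P}. Grigor'yan and Liu \cite{GL} proved (\ref{eqn11}) for small $s$, in terms of the H\"older exponent of the heat kernel, and J. Cao and Grigor'yan \cite{CG} enlarged the range under Gaussian bounds. For the Laplacian on a p.c.f. self-similar set, S. Cao and Qiu \cite{CQ} found the sharp range. It is bounded by a critical curve $\mathscr C(p)$, which measures the regularity of harmonic functions. (Their parameter $\sigma$ is our $2s/\beta$.)

They also observed that the Lipschitz-Besov spaces can remain nontrivial above this curve. On the Sierpinski gasket, for instance, their range stops before $s=1$ when $p\geq7$, whereas the spaces are dense in $L^p(K)$ for all $s<d_{w,p}/p$, where $d_{w,p}>p$ is the $p$-walk dimension. The last space of the scale, $\Lambda^{p,\infty}_{d_{w,p}/p}(K)$, is the Sobolev space $\mathcal F_p$ of the nonlinear theory of $p$-energies \cite{Ba,CGQ,HPS,Ki,MS,Sh}. Thus a whole region of spaces, ending with $\mathcal F_p$, is not described by the Laplacian. We decide whether another linear operator can describe them.

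The answer involves the exponent
\[\mathscr S(p)=\sup\big\{s>0:(\mathrm C_s)\text{ holds}\big\}\in[1,\infty].\]
Here $(\mathrm C_s)$ says that balls admit cutoff functions in $\Lambda^{p,\infty}_s(K)$ with the scale invariant bound; see Definition \ref{def31}.

\begin{theorem}\label{thm11}
(a). For every $0<s_0<\mathscr S(p)$, there are $\beta\in(0,1)$ and a pure jump semigroup $e^{-tL}$ of order $\beta$, with jump kernel comparable to $d(x,y)^{-d_H-\beta}$, such that $B^{p,q}_s(L)=\Lambda^{p,q}_s(K)$ with equivalent norms for all $0<s\leq s_0$ and $1\leq q\leq\infty$.

(b). If $s>\mathscr S(p)$, then $B^{p,q}_s(L)\not\subset\Lambda^{p,q}_s(K)$ for every semigroup of any order and every $1\leq q\leq\infty$.
\end{theorem}

No diffusion, self-similarity or Poincar\'e inequality is assumed here. The theorem says that $\mathscr S$ is the upper envelope of the critical curves of all these semigroups.

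At the exponent $\mathscr S(p)$ itself, the natural counterpart of (\ref{eqn11}) is the classical identity $W^{1,p}=\dom(-\Delta)^{1/2}$. Our second theorem shows that on fractals it has no substitute. The Poincar\'e inequality $(\mathrm P_s)$ and the chain condition are recalled in Definition \ref{def33}.

\begin{theorem}\label{thm12}
Assume the chain condition, $(\mathrm C_s)$ and $(\mathrm P_s)$, where $s>1$ and $p\neq2$. Then there are no sectorial operator $A$ on $L^p(K)$ and no $\gamma>0$ such that $\dom A^\gamma=\Lambda^{p,\infty}_s(K)$. In particular, this space is not the domain of the generator of any strongly continuous semigroup on $L^p(K)$.
\end{theorem}

For the Laplacian, Riesz and reverse Riesz inequalities in the presence of slow diffusion have been studied intensively, and many counterexamples are known on graphs, cable systems and trees \cite{BCC,CCFR,DR,F1,F2}. These works concern a given Laplacian and rely on its heat kernel. In Theorem \ref{thm12} the operator is arbitrary. It need not be local, positive or symmetric, and it need not have a kernel or a bounded functional calculus.

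On the basic examples, the two theorems lead to a complete classification.

\begin{corollary}\label{cor13}
Let $K$ be the Sierpinski gasket, the Vicsek set or the Sierpinski carpet, and let $1<p<\infty$, $1\leq q\leq\infty$ and $s>0$.

(a). The identity (\ref{eqn11}) holds for some semigroup of some order if and only if $s<d_{w,p}/p$.

(b). The space $\mathcal F_p$ is the domain of a power of a sectorial operator on $L^p(K)$ if and only if $p=2$.
\end{corollary}

The semigroup in Theorem \ref{thm11} depends on $p$ and $s_0$. We do not know in general whether, for a given $p$, one semigroup can serve the whole open range $s<\mathscr S(p)$.

The paper is arranged as follows. Section 2 fixes the definitions. Section 3 introduces the critical exponent, proves Theorem \ref{thm11} (b) and lists examples. Section 4 describes $\Lambda^{p,q}_s(K)$ by oscillations on cubes and constructs smoothing operators. In Section 5 we build the generator $L$ from these operators and prove Theorem \ref{thm11} (a). Section 6 contains the proofs of Theorem \ref{thm12} and Corollary \ref{cor13}.

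The notation $f\lesssim g$ means $f\leq Cg$ with a constant independent of the functions, points and scales involved, and $f\asymp g$ means $f\lesssim g\lesssim f$.

\section{Preliminary}
Functions are complex valued. We write $\|\cdot\|_u$ for the norm of $L^u(K)$, $p'=\frac p{p-1}$, and $f_F$ for the mean of $f$ over a set $F$. For a ball $B$, the concentric ball with $\lambda$ times the radius is $\lambda B$. We denote by $L^q_*$ the $L^q$ space of the measure $dt/t$ on $(0,1]$.

\subsection{Besov spaces on $K$}
\begin{definition}\label{def21}
For $t>0$, let
\[\nabla_tf(x)=\Big(t^{-d_H}\int_{B_t(x)}|f(x)-f(y)|^pd\mu(y)\Big)^{1/p},\qquad I_p(f,t)=\|\nabla_tf\|_p.\]
For $s>0$ and $1\leq q\leq\infty$, the space $\Lambda^{p,q}_s(K)$ is defined by the norm $\|f\|_p+\|t^{-s}I_p(f,t)\|_{L^q_*}$.
\end{definition}

Note that $I_p(f,t)\lesssim\|f\|_p$, and that $I_p(f,t)\lesssim I_p(f,t')$ for $t\leq t'\leq2t$.

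\begin{definition}\label{def22}
A {\em semigroup of order $\beta>0$} is a strongly continuous symmetric Markov semigroup $e^{-tL}$ on $L^2(K)$, with $e^{-tL}1=1$, such that
\[e^{-tL}1_{F'}\leq Ct\rho^{-\beta}\quad\text{a.e. on }F\]
for all $t>0$ and all Borel sets $F,F'$ at distance at least $\rho>0$.
\end{definition}

This covers conservative diffusions with sub-Gaussian upper bounds, where $\beta$ is the walk dimension, and stable-like processes of index $\beta$. A symmetric Markov semigroup is contractive and analytic on $L^p(K)$ \cite{St}. From now on, $\dom L^m$ refers to its generator on $L^p(K)$. By analyticity,
\begin{equation}\label{eqn21}
B^{p,q}_s(L)=\big(L^p(K),\dom L^m\big)_{s/(m\beta),q}\qquad\text{for every integer }m>s/\beta,
\end{equation}
see \cite[Chapter 6]{Ha}. Here $(\cdot,\cdot)_{\theta,q}$ is the real interpolation space. We write $\mathcal K(t,f)$ for Peetre's functional.

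\subsection{Sectorial operators}
A closed densely defined operator $A$ on $L^p(K)$ is \textit{sectorial} if the operators $(1+tA)^{-1}$, $t>0$, exist and are uniformly bounded. If $-A$ generates a strongly continuous semigroup, then $A+c$ is sectorial for large $c$.

We need the following standard facts about a sectorial operator $A$ and its powers $A^\gamma$, $\gamma>0$; see \cite[Chapter 3]{Ha}. The operator $A+1$ is sectorial and invertible, and $\dom(A+1)^\gamma=\dom A^\gamma$. The powers commute with the resolvents, and they are invertible when $A$ is. Finally, for an integer $m>\gamma$,
\begin{equation}\label{eqn22}
\sup_{t>0}\big\|(tA)^\gamma(1+tA)^{-m}\big\|_{L^p\to L^p}<\infty.
\end{equation}

\section{A critical exponent}
\subsection{Two conditions}
\begin{definition}\label{def31}
We say that $(\mathrm C_s)$ holds if for all $x\in K$ and $0<\rho\leq1$ there is a Borel function $\psi:K\to[0,1]$, equal to $1$ on $B_\rho(x)$ and to $0$ outside $B_{2\rho}(x)$, such that
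\begin{equation}\label{eqn31}
I_p(\psi,t)\leq C(t/\rho)^s\rho^{d_H/p}\quad\text{for }0<t\leq\rho,
\end{equation}
with $C$ independent of $x$ and $\rho$. We call $\psi$ a {\em cutoff} for $B_\rho(x)$.
\end{definition}

For $t>\rho$, (\ref{eqn31}) is automatic, and for $\rho>1$ we use the cutoff $\psi=1$. Clearly $(\mathrm C_s)$ implies $(\mathrm C_{s'})$ for $s'<s$. Lipschitz cutoffs give $(\mathrm C_1)$, so $\mathscr S(p)\geq1$.

\begin{proposition}\label{prop32}
If $B^{p,q}_s(L)\subset\Lambda^{p,q}_s(K)$ for a semigroup of order $\beta$ and some $1\leq q\leq\infty$, then $(\mathrm C_s)$ holds.
\end{proposition}
\begin{proof}
The inclusion is continuous by the closed graph theorem. Hence analyticity and (\ref{eqn21}) give
\[\|e^{-tL}f\|_{\Lambda^{p,\infty}_s(K)}\lesssim t^{-s/\beta}\|f\|_p,\qquad 0<t\leq1.\]
Let $u=e^{-tL}1_{B_{3\rho/2}(x)}$ with $t=\delta\rho^\beta$. If the constant $\delta$ is small, Definition \ref{def22} shows that $u\geq3/4$ a.e. on $B_\rho(x)$ and $u\leq1/4$ a.e. outside $B_{2\rho}(x)$. Put $\psi=((2u-\frac12)\vee0)\wedge1$, modified on a null set. Then $I_p(\psi,\tau)\leq2I_p(u,\tau)\lesssim\tau^s\rho^{-s+d_H/p}$ for $\tau\leq\rho$.
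\end{proof}

\begin{definition}\label{def33}
(a). We say that $(\mathrm P_s)$ holds if there are $C,\lambda\geq1$ such that, for every $f\in\Lambda^{p,\infty}_s(K)$ and every ball $B$ of radius $\rho>0$,
\[\int_B|f-f_B|^pd\mu\leq C\rho^{sp}\liminf_{t\to0}t^{-sp}\int_{\lambda B}(\nabla_tf)^pd\mu.\]

(b). The {\em chain condition} holds if there is $C$ such that, for all $x,y\in K$ and $m\geq1$, there are points $x=x_0,x_1,\dots,x_m=y$ with $d(x_{i-1},x_i)\leq Cd(x,y)/m$ for all $i$.
\end{definition}

\noindent\textbf{Remark.} Under $(\mathrm P_s)$, the space $\Lambda^{p,q}_{s'}(K)$ contains only constants if $s'>s$, or if $s'=s$ and $q<\infty$. So $(\mathrm C_s)$ and $(\mathrm P_s)$ together force $\mathscr S(p)=s$.

\subsection{Examples}
The Sierpinski gasket, the Vicsek set and the standard planar Sierpinski carpet are taken with the Euclidean metric and the Hausdorff measure, both normalized. They are quasiconvex, so they satisfy the chain condition. For every $1<p<\infty$, each of them carries a $p$-energy $(\mathcal E_p,\mathcal F_p)$, with energy measures $\Gamma_p\langle f\rangle$, and an exponent $d_{w,p}$. With $s=d_{w,p}/p$, the following facts are known for $f\in\mathcal F_p$ and balls $B$ of radius $\rho$.\vspace{0.1cm}

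\noindent1). $\mathcal F_p=\Lambda^{p,\infty}_s(K)$, and $\mathcal E_p(f)\asymp\sup_tt^{-sp}I_p(f,t)^p$.

\noindent2). There is $\psi\in\mathcal F_p$ with $1_B\leq\psi\leq1_{2B}$ and $\mathcal E_p(\psi)\lesssim\rho^{d_H-sp}$.

\noindent3). $\int_B|f-f_B|^pd\mu\lesssim\rho^{sp}\,\Gamma_p\langle f\rangle(\lambda B)$.

\noindent4). $\Gamma_p\langle f\rangle(B)\lesssim\liminf_{t\to0}t^{-sp}\int_{\lambda B}(\nabla_tf)^pd\mu$.\vspace{0.1cm}

\noindent See \cite{BC} and \cite[Section 6]{KS2} for the two p.c.f. sets, and \cite[Sections 6--8]{MS} for the carpet. Facts 1) and 2) give $(\mathrm C_s)$, and 3) and 4) give $(\mathrm P_s)$. Hence $\mathscr S(p)=d_{w,p}/p$.\vspace{0.2cm}

\noindent\textbf{Example 1.} On the gasket and the carpet, $d_{w,p}>p$ by \cite[Section 9]{KS1}. On the gasket, the upper bound for $\mathscr C(p)$ in \cite[Section 3]{CQ} confines (\ref{eqn11}) for the standard Laplacian to $s\leq\log_2\frac53+\frac1p\log_23$ when $p\geq2$. This number is less than $1$ for $p\geq7$.\vspace{0.2cm}

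\noindent\textbf{Example 2.} On the Vicsek set, $d_{w,p}=d_H+p-1>p$. The weak derivative identifies $\mathcal F_p$ modulo constants with $L^p$ of the length measure on the skeleton \cite{BC}. So $\mathcal F_p$ is isomorphic to $L^p(K)$, and it is the domain of a closed invertible operator. The resolvent bound therefore cannot be dropped from Theorem \ref{thm12}.\vspace{0.2cm}

\noindent\textbf{Example 3.} On a flat torus, $(\mathrm C_1)$ and $(\mathrm P_1)$ hold, and $\Lambda^{p,\infty}_1=W^{1,p}=\dom(-\Delta)^{1/2}$. So the assumption $s>1$ cannot be dropped either.

\section{Discrete descriptions of $\Lambda^{p,q}_s(K)$}
\subsection{Oscillations on cubes}
By \cite{Ch,HK}, there are constants $0<r\leq\frac12$ and $0<c_0\leq1\leq C_0$, and finite Borel partitions $\D_0=\{K\},\D_1,\D_2,\dots$ of $K$, each refining the previous one, such that every \textit{cube} $Q\in\D_n$ has a center $x_Q$ with
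\[B_{c_0r^n}(x_Q)\subset Q\subset B_{C_0r^n}(x_Q).\]
Let $V_n$ be the space of functions that are constant on the cubes of $\D_n$, and let $E_n$ be the conditional expectation onto $V_n$.

Put $\kappa=20C_0$ and $Q^*=B_{\kappa r^n}(x_Q)$ for $Q\in\D_n$. These balls are nested in the same way as the cubes. For fixed $\lambda$, the balls $\lambda Q^*$, $Q\in\D_n$, have bounded overlap. Also, if $U$ is a union of cubes of $\D_n$ and $t\geq r^n$, then
\begin{equation}\label{eqn41}
\mu\big(\{x:d(x,U)\leq t\}\big)\lesssim(t/r^n)^{d_H}\mu(U).
\end{equation}

\begin{definition}
For $f\in L^p(K)$, let
\[\osc(f,Q)=\Big(\frac1{\mu(Q^*)}\int_{Q^*}|f-f_{Q^*}|^pd\mu\Big)^{1/p},\qquad\osc_nf=\sum_{Q\in\D_n}\osc(f,Q)1_Q,\]
and let $\omega_n(f)=\|\osc_nf\|_p$.
\end{definition}

Each $\omega_n$ is a seminorm that vanishes on constants, and
\begin{equation}\label{eqn42}
\omega_n(f)\lesssim\|f\|_p,\qquad\omega_{n+1}(f)\lesssim\omega_n(f),\qquad\|f-E_nf\|_p\lesssim\omega_n(f).
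\end{equation}
The quantity $\osc(f,Q)^p$ is comparable to the mean of $|f(x)-f(y)|^p$ over $Q^*\times Q^*$. So, for $Q\in\D_n$ and $r^{n+1}<t\leq r^n$,
\begin{equation}\label{eqn43}
\int_Q(\nabla_tf)^pd\mu\lesssim\mu(Q)\osc(f,Q)^p\lesssim\int_{Q^*}(\nabla_{2\kappa r^n}f)^pd\mu.
\end{equation}
Summing over the cubes, we obtain
\begin{equation}\label{eqn44}
\|f\|_{\Lambda^{p,q}_s(K)}\asymp\|f\|_p+\big\|r^{-ns}\omega_n(f)\big\|_{l^q}.
\end{equation}

\subsection{Smoothing operators}
Assume $(\mathrm C_\alpha)$ for some $\alpha>0$. For $Q\in\D_n$, let $\psi_Q$ be a cutoff for $B_{2C_0r^n}(x_Q)$. Then $1\leq\sum_{Q\in\D_n}\psi_Q\lesssim1$. Define $\varphi_Q=\psi_Q/\sum_{Q'\in\D_n}\psi_{Q'}$ and
\[S_nf(x)=\int_KS_n(x,y)f(y)d\mu(y),\qquad S_n(x,y)=\sum_{Q\in\D_n}\frac{\varphi_Q(x)\varphi_Q(y)}{\|\varphi_Q\|_1}.\]
The kernel is symmetric and nonnegative, and $S_n1=1$. So $S_n$ is a contraction on every $L^u(K)$. The function $S_0f$ is constant, and
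\begin{equation}\label{eqn45}
r^{-nd_H}1_{\{d(x,y)\leq r^n\}}\lesssim S_n(x,y)\lesssim r^{-nd_H}1_{\{d(x,y)\leq8C_0r^n\}}.
\end{equation}

\begin{lemma}\label{lemma42}
Let $f\in L^p(K)$ and $n\geq0$.

(a). $\|f-S_nf\|_p\lesssim\omega_n(f)$.

(b). $\|1_U\nabla_tS_nf\|_p\lesssim(t/r^n)^\alpha\|1_U\osc_nf\|_p$ if $t\leq r^n$ and $U$ is a union of cubes of $\D_n$.

(c). $\omega_j(S_nf)\lesssim r^{(j-n)\alpha}\omega_n(f)$ for $j\geq n$.
\end{lemma}
\begin{proof}
Fix $Q\in\D_n$. Write $Q'\sim Q$ for the boundedly many $Q'\in\D_n$ with $d(x_{Q'},x_Q)\leq6C_0r^n$. Only for these cubes can $\psi_{Q'}$ be nonzero within distance $r^n$ of $Q$, and for them $\psi_{Q'}$ vanishes outside $Q^*$. Hence, within distance $r^n$ of $Q$,
\[S_nf=f_{Q^*}+\sum_{Q'\sim Q}c_{Q'}\varphi_{Q'},\qquad|c_{Q'}|\lesssim\osc(f,Q).\]
This gives (a). It also gives, for $x\in Q$ and $d(x,y)<r^n$,
\[|S_nf(x)-S_nf(y)|\lesssim\osc(f,Q)\sum_{Q'\sim Q}|\psi_{Q'}(x)-\psi_{Q'}(y)|,\]
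so (b) follows from (\ref{eqn31}).

If $2\kappa r^j\leq r^n$, then (c) follows from (b) and (\ref{eqn43}). Otherwise $j-n$ is bounded, and (\ref{eqn42}) and (a) give $\omega_j(S_nf)\lesssim\omega_j(f)+\|f-S_nf\|_p\lesssim\omega_n(f)$.
\end{proof}

The next statement is of a familiar type; compare \cite{BC,GKS}.

\begin{proposition}\label{prop43}
Let $0<\tau<\alpha$, and let $X$ be a Banach space with continuous inclusions $\Lambda^{p,1}_\tau(K)\subset X\subset\Lambda^{p,\infty}_\tau(K)$. Then $(L^p(K),X)_{\theta,q}=\Lambda^{p,q}_{\theta\tau}(K)$ for $0<\theta<1$ and $1\leq q\leq\infty$.
\end{proposition}
\begin{proof}
The interpolation norm is comparable to $\|r^{-n\theta\tau}\mathcal K(r^{n\tau},f)\|_{l^q}$, where $n\geq0$. By (\ref{eqn42}) and (\ref{eqn44}), we have $\omega_n(f)\lesssim\mathcal K(r^{n\tau},f)$. This proves one inclusion.

For the other, write $f=(f-S_nf)+S_nf$. Estimate $\omega_j(S_nf)$ by Lemma \ref{lemma42} (c) for $j\geq n$, and by $\omega_j(f)+C\omega_n(f)$ for $j<n$. We get
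\[\mathcal K(r^{n\tau},f)\lesssim\omega_n(f)+r^{n\tau}\|S_nf\|_{\Lambda^{p,1}_\tau(K)}\lesssim r^{n\tau}\|f\|_p+\sum_{j=0}^nr^{(n-j)\tau}\omega_j(f).\]
Multiply by $r^{-n\theta\tau}$ and apply Young's inequality with the sequence $\{r^{j(1-\theta)\tau}\}_{j\geq0}$.
\end{proof}

\section{Below the critical exponent}
We keep the assumption $(\mathrm C_\alpha)$ and construct a generator from the operators $S_k$. The formula is modelled on the hierarchical Laplacians of ultrametric spaces \cite{BGPW}, where the averaging operators are commuting projections. Our $S_k$ do not commute. We compensate by taking $\beta$ small, so that each single scale carries only a small fraction of the generator.

Let $0<\beta\leq\frac12(\alpha\wedge1)$ and $a=r^{-\beta}$. Put $b_0=1$ and $b_k=(1-r^\beta)a^k$ for $k\geq1$, so that $\sum_{k=0}^nb_k=a^n$. Define
\[L_m=\sum_{k=0}^mb_k(1-S_k),\qquad J(x,y)=\sum_{k=0}^\infty b_kS_k(x,y).\]
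By (\ref{eqn45}), $J(x,y)\asymp d(x,y)^{-d_H-\beta}$, with constants depending on $\beta$. The quadratic forms of the $L_m$ increase to
\[\frac12\iint|f(x)-f(y)|^2J(x,y)d\mu(x)d\mu(y).\]
On its maximal domain, which contains the Lipschitz functions, this is a Dirichlet form. Let $-L$ be its generator.

By monotone convergence of forms \cite{Si}, $(1+L_m)^{-1}\to(1+L)^{-1}$ strongly in $L^2(K)$. These operators are contractions on $L^p(K)$ and on $L^\infty(K)$, so the convergence also holds strongly in $L^p(K)$.

\begin{lemma}\label{lemma51}
(a). If $u\in L^p(K)$ and $\sum_kb_k\|u-S_ku\|_p<\infty$, then $u\in\dom L$ and $Lu=\sum_kb_k(u-S_ku)$. In particular, $\Lambda^{p,1}_\beta(K)\subset\dom L$.

(b). The semigroup $e^{-tL}$ has order $\beta$.
\end{lemma}
\begin{proof}
For (a), let $m\to\infty$ in $u=(1+L_m)^{-1}(u+L_mu)$, and use Lemma \ref{lemma42} (a) for the last assertion.

For (b), note that $L1=0$. Given $F,F'$ at distance at least $\rho$, let $\eta=1\wedge(d(\cdot,F)/\rho)$. Then $\|\eta-S_k\eta\|_\infty\lesssim1\wedge(r^k/\rho)$, so $\|L\eta\|_\infty\lesssim\rho^{-\beta}$ because $\beta<1$. Hence $e^{-tL}1_{F'}\leq e^{-tL}\eta\leq\eta+Ct\rho^{-\beta}$, and $\eta=0$ on $F$.
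\end{proof}

The main estimate bounds the oscillation of $u$ at one scale by that of $Lu$, up to a small multiple of the oscillations of $u$ at the same and coarser scales.

\begin{lemma}\label{lemma52}
There is a constant $C_1$, independent of $\beta$, such that for all $u\in\dom L$ and $n\geq0$,
\[\omega_n(u)\leq C_1r^{n\beta}\omega_n(Lu)+C_1(1-r^\beta)\sum_{k=1}^nr^{(n-k)\alpha}\omega_k(u).\]
\end{lemma}
\begin{proof}
All constants in this proof are independent of $\beta$. We first prove the estimate for $L_m$, where $m>n$, and all $u\in L^p(K)$. Let
\[G=a^n(a^n+L_m-L_n)^{-1}.\]
The operator $L_m-L_n$ has the form $b(1-S)$, with $b>0$ and $S$ a convex combination of the $S_k$. So $G$ exists and is a contraction on $L^p(K)$.\vspace{0.2cm}

\noindent\textit{Claim. $\omega_n(Gh)\lesssim\omega_n(h)$ for all $h\in L^p(K)$.}\vspace{0.1cm}

We have $1-G=a^{-n}G(L_m-L_n)$. By Lemma \ref{lemma42} (a) and (c),
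\[\|(1-G)S_nh\|_p\lesssim\sum_{k>n}a^{k-n}\omega_k(S_nh)\lesssim\sum_{j\geq1}r^{j(\alpha-\beta)}\omega_n(h)\lesssim\omega_n(h),\]
since $\beta\leq\alpha/2$. Also $\|(1-G)(h-S_nh)\|_p\leq2\|h-S_nh\|_p\lesssim\omega_n(h)$. Thus $\|h-Gh\|_p\lesssim\omega_n(h)$, and the claim follows from (\ref{eqn42}).\vspace{0.2cm}

Since $L_n=a^n-\sum_{k\leq n}b_kS_k$, we have the identity
\[u=G\Big(a^{-n}L_mu+\sum_{k=0}^na^{-n}b_kS_ku\Big).\]
The term with $k=0$ is constant, and $a^{-n}b_k\leq1-r^\beta$ for $1\leq k\leq n$. The claim and Lemma \ref{lemma42} (c) now give the estimate for $L_m$.

For $u\in\dom L$, apply it to $u_m=(1+L_m)^{-1}(u+Lu)$. As $m\to\infty$, we have $u_m\to u$ and $L_mu_m=u+Lu-u_m\to Lu$ in $L^p(K)$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop53}
Let $0<\tau<\alpha$. If the integer $m$ is large enough and $\beta=\tau/m$, then
\[\Lambda^{p,1}_{j\beta}(K)\subset\dom L^j\subset\Lambda^{p,\infty}_{j\beta}(K),\qquad j=1,\dots,m,\]
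with continuous inclusions.
\end{proposition}
\begin{proof}
Choose $m$ so large that $\beta\leq\frac12(\alpha\wedge1)$ and
\[C_1(1-r^\beta)\leq\tfrac12(1-r^{\alpha-\tau}).\]
We use induction on $j$, and write $x_n=r^{-nj\beta}\omega_n(u)$.

Let $u\in\dom L^j$. Then $r^{-n(j-1)\beta}\omega_n(Lu)\lesssim\|u\|_{\dom L^j}$, by (\ref{eqn42}) if $j=1$ and by the induction hypothesis otherwise. Lemma \ref{lemma52} gives
\[x_n\leq C\|u\|_{\dom L^j}+C_1(1-r^\beta)\sum_{k=1}^nr^{(n-k)(\alpha-\tau)}x_k\leq C\|u\|_{\dom L^j}+\frac12\max_{k\leq n}x_k.\]
Taking the maximum over $n\leq N$, we find $\max_{n\leq N}x_n\leq2C\|u\|_{\dom L^j}$ for every $N$. This proves the second inclusion.

The first inclusion for $j=1$ is Lemma \ref{lemma51} (a). Let $j\geq2$ and $u\in\Lambda^{p,1}_{j\beta}(K)$. Then $u\in\dom L$, and for every $n$,
\[Lu=a^nu-\sum_{k\leq n}b_kS_ku+\sum_{k>n}b_k(u-S_ku).\]
By Lemma \ref{lemma42} (a), (c) and (\ref{eqn42}),
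\[r^{-n(j-1)\beta}\omega_n(Lu)\lesssim\sum_{k\leq n}r^{(n-k)(\alpha-(j-1)\beta)}x_k+\sum_{k>n}r^{(k-n)(j-1)\beta}x_k.\]
Summing over $n$, we get $Lu\in\Lambda^{p,1}_{(j-1)\beta}(K)\subset\dom L^{j-1}$, with the corresponding norm bound.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm11}.} For (a), choose $s_0<\tau<\alpha<\mathscr S(p)$, and take $m$ and $\beta$ as in Proposition \ref{prop53}. The semigroup $e^{-tL}$ has order $\beta$ by Lemma \ref{lemma51}. For $0<s\leq s_0$, (\ref{eqn21}) and Proposition \ref{prop43} give
\[B^{p,q}_s(L)=\big(L^p(K),\dom L^m\big)_{s/\tau,q}=\Lambda^{p,q}_s(K).\]
Part (b) is Proposition \ref{prop32}.\hfill$\square$

\section{At the critical exponent}
In this section we assume the chain condition, $(\mathrm C_s)$ and $(\mathrm P_s)$, with $s>1$. The operators $S_n$ are those of Section 4 with $\alpha=s$. We abbreviate
\[W=\Lambda^{p,\infty}_s(K),\qquad w_n=r^{-ns},\qquad o_nf=w_n\osc_nf,\qquad e_tf=t^{-s}\nabla_tf.\]
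Thus $\|o_nf\|_p\lesssim\|f\|_W$.

The proof of Theorem \ref{thm12} exploits the contrast between $l^2$ and $l^p$ sequences in $L^p$, as in the work of Kadec and Pe\l czy\'nski \cite{KP}. Functions that oscillate everywhere, at $N$ widely separated scales, add up like $N^{1/2}$ in $L^p(K)$. Their energies concentrate on nearly disjoint sets, so in $W$ they add up like $N^{1/p}$. We will show that a sectorial operator cannot convert one behavior into the other.

\subsection{Concentration of energy}
For $f\in W$ and $Q\in\D_n$, condition $(\mathrm P_s)$ gives
\begin{equation}\label{eqn61}
\int_Q(o_nf)^pd\mu\lesssim\liminf_{t\to0}\int_{\lambda Q^*}(e_tf)^pd\mu.
\end{equation}
Summing over $Q$ and using (\ref{eqn44}), we get
\begin{equation}\label{eqn62}
\|f\|_W\lesssim\|f\|_p+\liminf_{t\to0}\|e_tf\|_p.
\end{equation}
Let $\nu_f$ be a weak$^*$ limit of the measures $(e_tf)^p\mu$ along a sequence $t\to0$, and write $Q^{**}=2\lambda Q^*$. Then
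\begin{equation}\label{eqn63}
\nu_f(K)\leq\|f\|_W^p,\qquad\int_Q(o_nf)^pd\mu\lesssim\nu_f(Q^{**})\quad\text{for }Q\in\D_n.
\end{equation}
Lemma \ref{lemma42} (b) says that, for a union $U$ of cubes of $\D_n$,
\begin{equation}\label{eqn64}
\|1_Ue_tS_nf\|_p\lesssim\|1_Uo_nf\|_p,\qquad t\leq r^n.
\end{equation}
In particular $S_nf\in W$, and $\|S_nf\|_W\lesssim\|f\|_W$ by (\ref{eqn62}).

The next lemma is the only essential use of the chain condition and of $s>1$. Its proof is a uniform version of the chaining argument by which Kajino and Murugan \cite{KM}, and Yang \cite{Y} for general $p$, proved the singularity of energy measures.

\begin{lemma}\label{lemma61}
For every $\eta>0$ there is an integer $H$ with the following property. For all $f\in W$ and $k\geq0$, there is $n\in[k,k+H)$ such that $\|o_nf\|_1\leq\eta\|f\|_W$.
\end{lemma}
\begin{proof}
Let $\|f\|_W=1$. We use three large parameters, a number $\Theta$ and integers $m,h$. Call a cube $Q$ \textit{heavy} if $\nu_f(Q^{**})>\Theta\mu(Q)$, and let $\Omega_n$ be the union of the heavy cubes in $\D_0\cup\dots\cup\D_n$. The Vitali covering lemma, applied to the balls $Q^{**}$, gives $\mu(\Omega_n)\lesssim1/\Theta$. The sets $\Omega_n$ increase. So there is $n\in\{k,k+m,\dots,k+(h-1)m\}$ with $\mu(\Omega_{n+m}\setminus\Omega_n)\leq1/h$.

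Let $Q\in\D_n$. By the chain condition, any two points of $Q^*$ are joined by a chain of $O(r^{-m})$ steps of length at most $r^{n+m}$, lying in $B_{C_2r^n}(x_Q)$ for a fixed $C_2\geq\kappa$. Call $Q$ \textit{good} if this ball does not meet $\Omega_{n+m}$. Apply (\ref{eqn41}) to $\Omega_n$ in generation $n$, and to $\Omega_{n+m}\setminus\Omega_n$ in generation $n+m$. It shows that the remaining cubes of $\D_n$ have total measure $O(\Theta^{-1}+r^{-md_H}h^{-1})$.

Let $Q$ be good. No cube $Q'\in\D_{n+m}$ meeting $B_{C_2r^n}(x_Q)$ is heavy, so $\osc(f,Q')\lesssim\Theta^{1/p}/w_{n+m}$ by (\ref{eqn63}). If consecutive points of a chain lie in $Q',Q''\in\D_{n+m}$, then $Q''\subset(Q')^*$, and hence $|f_{Q'}-f_{Q''}|\lesssim\osc(f,Q')$. So the means of $f$ over any two cubes of $\D_{n+m}$ meeting $Q^*$ differ by $O(r^{-m}\Theta^{1/p}/w_{n+m})$. The same bound follows for $\osc(f,Q)$, that is, $o_nf\lesssim\Theta^{1/p}r^{m(s-1)}$ on $Q$.

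Using H\"older's inequality on the remaining cubes, we conclude that
\[\|o_nf\|_1\lesssim\Theta^{1/p}r^{m(s-1)}+\big(\Theta^{-1}+r^{-md_H}h^{-1}\big)^{1/p'}.\]
Choose $\Theta$, then $m$, then $h$, and take $H=hm$.
\end{proof}

\begin{lemma}\label{lemma62}
For every $N$ there is an integer $D\geq1$ such that, with $k_j=jD$,
\[\sum_{j=1}^N\|o_{k_j}f\|_1^p\lesssim\|f\|_W^p,\qquad f\in W.\]
The implicit constant is independent of $N$.
\end{lemma}
\begin{proof}
Let $\|f\|_W=1$ and $0<\eta<1$. Take $M$ with $r^{Ms}\leq\eta$, take $H$ from Lemma \ref{lemma61}, and put $D=M+H$. Choose $n_j\in[k_j+M,k_{j+1})$ with $\|o_{n_j}f\|_1\leq\eta$. The set $U_j=\{o_{n_j}f>1\}$ is a union of cubes of $\D_{n_j}$, and
\[\mu(U_j)\leq\eta,\qquad\int_{K\setminus U_j}(o_{n_j}f)^pd\mu\leq\eta.\]
Let $U_j^+$ be the union of the balls $Q^{**}$ over these cubes, and let $Z_j=\bigcup_{i<j}U_i^+$.

Let $Y_j$ be the union of the cubes of $\D_{k_j}$ at distance at least $C_3r^{k_j}$ from $Z_j$, where $C_3$ is a large fixed constant. Since $k_j>n_i$ for $i<j$, (\ref{eqn41}) gives $\mu(K\setminus Y_j)\lesssim N\eta$. Let $\widehat Y_j$ be the union of the cubes of $\D_{k_j}$ that meet $\lambda Q^*$ for some $Q\in\D_{k_j}$ with $Q\subset Y_j$. We fix $C_3$ so that $Q^{**}\cap Z_j=\emptyset$ for every $Q\in\D_{n_j}$ contained in $\widehat Y_j$.

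Apply (\ref{eqn61}) to $S_{n_j}f$, then (\ref{eqn64}), and then (\ref{eqn63}) on the cubes of $\widehat Y_j\cap U_j$. This yields
\[\int_{Y_j}(o_{k_j}S_{n_j}f)^pd\mu\lesssim\int_{\widehat Y_j}(o_{n_j}f)^pd\mu\lesssim\eta+\nu_f(U_j^+\setminus Z_j).\]
Moreover, $\|o_{k_j}(f-S_{n_j}f)\|_p\lesssim w_{k_j}/w_{n_j}\leq\eta$. With H\"older's inequality on $K\setminus Y_j$, we obtain
\[\|o_{k_j}f\|_1^p\lesssim(N\eta)^{p-1}+\eta+\nu_f(U_j^+\setminus Z_j).\]
The sets $U_j^+\setminus Z_j$ are disjoint. Sum over $j$, and take $\eta$ small in terms of $N$.
\end{proof}

\subsection{Random test functions}
By the regularity of $\mu$, every $Q\in\D_k$ contains two disjoint balls of radius $2c_1r^k$, for a fixed $c_1>0$. Take cutoffs $\psi,\psi'$ for the concentric balls of radius $c_1r^k$, and let $\chi_Q=\psi-(\|\psi\|_1/\|\psi'\|_1)\psi'$. This real function vanishes outside $Q$, and
\[|\chi_Q|\lesssim1,\quad\int\chi_Qd\mu=0,\quad\int\chi_Q^2d\mu\asymp\mu(Q),\quad I_p(\chi_Q,t)^p\lesssim(t/r^k)^{sp}\mu(Q)\quad(t>0).\]
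For $c=\sum_Qc_Q1_Q\in V_k$, let $\Phi_kc=\sum_Qc_Q\chi_Q$. Then
\begin{equation}\label{eqn65}
\|\Phi_kc\|_W\lesssim w_k\|c\|_p,\qquad w_k\Big|\int f\,\Phi_kc\,d\mu\Big|\lesssim\int|c|\,o_kf\,d\mu.
\end{equation}
The first bound follows from bounded overlap when $t\leq r^k$, and from $I_p(\cdot,t)\lesssim\|\cdot\|_p$ when $t>r^k$. The second follows from $\int\chi_Qd\mu=0$.

Let $\varepsilon_k\in V_k$, $k\geq0$, take the values $\pm1$, with all signs on all cubes independent and uniformly distributed. Write $\E$ for the expectation, and put $g_k=\Phi_k\varepsilon_k$. For every choice of signs, $|g_k|\lesssim1$ and $\int g_k^2d\mu\geq c_*$, where $c_*>0$ is a constant. In addition, by (\ref{eqn43}) and the bound on $I_p(\chi_Q,t)$,
\begin{equation}\label{eqn66}
\int_Q(o_ng_k)^pd\mu\lesssim w_k^p\,\mu(Q),\qquad Q\in\D_k,\ n\geq k.
\end{equation}

\begin{lemma}\label{lemma63}
For all $N,M\geq1$ there is an integer $D\geq1$ with the following property. Let $k\geq0$ and $k_j=k+jD$. For every realization of the $\varepsilon_{k_j}$, there are $h_1,\dots,h_N\in W$ such that
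\[\|h_j\|_W\lesssim1,\qquad\|w_{k_j}h_j-g_{k_j}\|_p\lesssim r^{Ms},\qquad\max_\pm\Big\|\sum_{j=1}^N\pm h_j\Big\|_W\lesssim N^{1/p}.\]
The implicit constants are independent of $N$, $M$, $k$ and the realization.
\end{lemma}
\begin{proof}
Let $\eta=N^{-p-1}$, take $H$ from Lemma \ref{lemma61}, and put $D=M+H$. The functions $f_j=g_{k_j}/w_{k_j}$ are bounded in $W$. Choose $n_j\in[k_j+M,k_{j+1})$ with $\|o_{n_j}f_j\|_1\lesssim\eta$, and let $h_j=S_{n_j}f_j$. The first two estimates follow from the boundedness of $S_{n_j}$ on $W$ and Lemma \ref{lemma42} (a).

Let $U_j=\{o_{n_j}f_j>1\}$. Then $\mu(U_j)\lesssim\eta$ and $\int_{K\setminus U_j}(o_{n_j}f_j)^pd\mu\lesssim\eta$. For $i<j$, the set $U_i$ is a union of cubes of $\D_{k_j}$, so (\ref{eqn66}) gives $\int_{U_i}(o_{n_j}f_j)^pd\mu\lesssim\eta$. The sets $X_j=U_j\setminus\bigcup_{i<j}U_i$ are disjoint, and $X_j$ is a union of cubes of $\D_{n_j}$. By (\ref{eqn64}), for $t\leq r^{n_N}$,
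\[\|e_th_j\|_p\lesssim1,\qquad\|1_{K\setminus X_j}e_th_j\|_p\lesssim(N\eta)^{1/p}=1/N.\]
Therefore
\[\Big\|e_t\sum_j\pm h_j\Big\|_p\leq\Big\|\sum_j1_{X_j}e_th_j\Big\|_p+\sum_j\|1_{K\setminus X_j}e_th_j\|_p\lesssim N^{1/p}.\]
Since $\sum_j\|h_j\|_p\lesssim\sum_jw_{k_j}^{-1}\lesssim1$, the last estimate follows from (\ref{eqn62}).
\end{proof}

The reason for using random signs is the following bound, which holds for an arbitrary linear map.

\begin{lemma}\label{lemma64}
Let $1<u<\infty$ and $n\geq k$. If $Z:V_k\to V_n$ is linear and $\|Zc\|_u\leq\|c\|_u$ for all $c\in V_k$, then $\E\|Z\varepsilon_k\|_2^2\lesssim r^{-2(n-k)d_H}$.
\end{lemma}
\begin{proof}
Let $(z_{Q'Q})$ be the matrix of $Z$ in the bases of indicator functions, and let $\varrho$ be its norm on unweighted $l^u$. Then $\varrho\lesssim r^{-(n-k)d_H/u}\leq r^{-(n-k)d_H}$. If $u\leq2$, each column has $l^u$ norm at most $\varrho$, hence $l^2$ norm at most $\varrho$. If $u\geq2$, the same holds for each row, with $u'$ in place of $u$. In both cases $\sum|z_{Q'Q}|^2\leq\varrho^2\#\D_n$. So
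\[\E\|Z\varepsilon_k\|_2^2=\sum_{Q',Q}\mu(Q')|z_{Q'Q}|^2\lesssim\varrho^2.\qedhere\]
\end{proof}

\subsection{Domains of sectorial operators}
Suppose that $\dom A^\gamma=W$ for a sectorial operator $A$. Replacing $A$ by $A+1$, we may assume that $A$ is invertible. By the closed graph theorem, $T=A^\gamma$ is an isomorphism from $W$ onto $L^p(K)$. Constants may now depend on $A$ and $\gamma$.

Fix an integer $m>\gamma$, and let
\[R_n=1-\big(1-(1+t_nA)^{-m}\big)^m,\qquad t_n=w_n^{-1/\gamma}.\]
The operator $R_n$ is $(1+t_nA)^{-m}$ times a fixed polynomial in $(1+t_nA)^{-1}$. Likewise, $1-R_n$ is $(t_nA)^m(1+t_nA)^{-m}$ times a fixed polynomial in $(1+t_nA)^{-1}$. So (\ref{eqn22}), with the exponents $\gamma$ and $m-\gamma$, gives
\begin{equation}\label{eqn67}
\|R_nf\|_p\lesssim\|f\|_p,\qquad\|R_nf\|_W\lesssim w_n\|f\|_p,\qquad\|f-R_nf\|_p\lesssim w_n^{-1}\|f\|_W.
\end{equation}
Also $R_nT=TR_n$ on $W$. Nothing else about $A$ will be used.

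For $c\in V_k$, define $\Xi_kc\in L^{p'}(K)$ by
\[\int v\,\Xi_kc\,d\mu=w_k\int(T^{-1}v)\,\Phi_kc\,d\mu,\qquad v\in L^p(K).\]
The map $\Xi_k$ is linear, and $\|\Xi_kc\|_{p'}\lesssim\|c\|_{p'}$ by (\ref{eqn65}). Put $\xi_k=\Xi_k\varepsilon_k$.

\begin{lemma}\label{lemma65}
Given $C\geq1$, there is $M\geq1$ with the following property. If $\|h\|_W\leq C$ and $\|w_kh-g_k\|_p\leq Cr^{Ms}$, then
\[\Big|\int(R_nTh)(E_{n'}\xi_k)d\mu\Big|\geq\frac{c_*}2\qquad\text{for all }n\geq k+M\text{ and }n'\geq n+M.\]
\end{lemma}
\begin{proof}
Since $T^{-1}R_nTh=R_nh$, (\ref{eqn67}) gives
\[\int(R_nTh)\,\xi_k\,d\mu=w_k\int(R_nh)\,g_k\,d\mu=\int g_k^2d\mu+O(Cr^{Ms}).\]
By (\ref{eqn42}) and (\ref{eqn67}), $\|(1-E_{n'})R_nTh\|_p\lesssim Cw_n/w_{n'}\leq Cr^{Ms}$. So replacing $\xi_k$ by $E_{n'}\xi_k$ changes the integral by $O(Cr^{Ms})$. Take $M$ large.
\end{proof}

We fix $M$ so that Lemma \ref{lemma65} applies to $h=g_k/w_k$ and to the functions of Lemma \ref{lemma63}. This is possible because the constants in Lemma \ref{lemma63} do not depend on $M$.\vspace{0.2cm}

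\noindent\textit{Proof of Theorem \ref{thm12}.} We derive a contradiction from $\dom A^\gamma=W$.\vspace{0.2cm}

\noindent\textit{Case 1: $1<p<2$.} Let $n=k+M$ and $n'=k+2M$. The linear map
\[Z=w_k^{-1}E_{n'}R_nT\Phi_k:V_k\to V_{n'}\]
is bounded in the $L^p$ norm, uniformly in $k$. So $\E\|Z\varepsilon_k\|_2^2\lesssim1$ by Lemma \ref{lemma64}. Lemma \ref{lemma65}, with $h=g_k/w_k$, gives $|\int(Z\varepsilon_k)\xi_kd\mu|\geq c_*/2$. By the Cauchy-Schwarz inequality, $\E\|\xi_k\|_2^2\gtrsim1$ for all $k$.

Given $N$, take $k_1,\dots,k_N$ from Lemma \ref{lemma62}. The $\xi_{k_j}$ are independent and have mean zero, so
\[\E\Big\|\sum_{j=1}^N\xi_{k_j}\Big\|_2^2=\sum_{j=1}^N\E\|\xi_{k_j}\|_2^2\gtrsim N.\]
On the other hand, $p'>2$. For every realization, (\ref{eqn65}) and Lemma \ref{lemma62} give
\[\Big\|\sum_{j=1}^N\xi_{k_j}\Big\|_2\leq\Big\|\sum_{j=1}^N\xi_{k_j}\Big\|_{p'}\lesssim\sup_{\|f\|_W\leq1}\sum_{j=1}^N\|o_{k_j}f\|_1\lesssim N^{1/p'}.\]
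Thus $N\lesssim N^{2/p'}$ for all $N$, which is impossible.\vspace{0.2cm}

\noindent\textit{Case 2: $2<p<\infty$.} Here we must use one operator $R_n$ for $N$ scales at once. To apply Lemma \ref{lemma64} with a bound independent of $N$, we first show that the martingales $\{E_{k+i}\xi_k\}_{i\geq0}$ nearly stabilize after a fixed number of steps.

Write $\|\zeta\|_*=(\E\|\zeta\|_{p'}^{p'})^{1/p'}$ and $a_k(i)=\|E_{k+i}\xi_k\|_*$. These numbers are uniformly bounded and nondecreasing in $i$. The functions $h_j$ of Lemma \ref{lemma63} satisfy $\|R_nTh_j\|_p\leq C_4$, with $C_4$ independent of $n$ and $N$. Put $\delta=c_*/(4C_4)$.\vspace{0.2cm}

\noindent\textit{Claim 1. There is $\delta'>0$ such that, for all $k$ and $i\leq i'$,
\[a_k(i')-a_k(i)\leq\delta'\quad\Longrightarrow\quad\|E_{k+i'}\xi_k-E_{k+i}\xi_k\|_*\leq\delta.\]}

Let $\zeta=E_{k+i}\xi_k$ and $\zeta'=E_{k+i'}\xi_k$. Since $E_{k+i}$ maps $\frac12(\zeta+\zeta')$ to $\zeta$, we have $\|\zeta\|_*\leq\|\frac12(\zeta+\zeta')\|_*\leq\|\zeta'\|_*\lesssim1$. The claim follows from the uniform convexity of $L^{p'}$ spaces.\vspace{0.2cm}

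\noindent\textit{Claim 2. There is $i_0$ with the following property. For all $N,D\geq1$ and $i_1\geq i_0$, there is $k$ such that $a_{k+jD}(i_1)-a_{k+jD}(i_0)\leq\delta'$ for at least half of the indices $j=1,\dots,N$.}\vspace{0.1cm}

Fix a Banach limit, and let $a(i)$ be its value on the sequence $\{a_k(i)\}_{k\geq0}$. Then $a(i)$ is bounded and nondecreasing. Choose $i_0$ with $\sup_ia(i)-a(i_0)<\delta'/2$. By shift invariance, the sequence
\[\frac1N\sum_{j=1}^N\big(a_{k+jD}(i_1)-a_{k+jD}(i_0)\big),\qquad k\geq0,\]
has Banach limit less than $\delta'/2$. So one of its terms is less than $\delta'/2$. The summands are nonnegative, and the claim follows.\vspace{0.2cm}

Now let $N$ be arbitrary. Take $D$ from Lemma \ref{lemma63}, put $i_1=ND+2M+i_0$, and take $k$ from Claim 2. Let $k_j=k+jD$, and let $h_j$ be given by Lemma \ref{lemma63}, as functions of the random signs. Set
\[n=k_N+M,\qquad n'=n+M+i_0,\]
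so that $k_j+i_0\leq n'\leq k_j+i_1$ for all $j$.

For at least $N/2$ indices $j$, the two claims give $\|E_{n'}\xi_{k_j}-E_{k_j+i_0}\xi_{k_j}\|_*\leq\delta$. For these indices, Lemma \ref{lemma65} yields
\[\E\Big|\int(R_nTh_j)(E_{k_j+i_0}\xi_{k_j})d\mu\Big|\geq\frac{c_*}2-C_4\delta=\frac{c_*}4.\]
Lemma \ref{lemma64}, applied to $E_{k_j+i_0}\Xi_{k_j}$ with $u=p'$, gives $\E\|E_{k_j+i_0}\xi_{k_j}\|_2^2\lesssim r^{-2i_0d_H}$. Hence, by the Cauchy-Schwarz inequality,
\[\sum_{j=1}^N\E\|R_nTh_j\|_2^2\gtrsim r^{2i_0d_H}N.\]
On the other hand, $\|\cdot\|_2\leq\|\cdot\|_p$. For every realization, the parallelogram law, (\ref{eqn67}) and Lemma \ref{lemma63} give
\[\sum_{j=1}^N\|R_nTh_j\|_2^2=2^{-N}\sum_\pm\Big\|R_nT\sum_{j=1}^N\pm h_j\Big\|_2^2\lesssim N^{2/p}.\]
Since $i_0$ does not depend on $N$ and $p>2$, this is impossible for large $N$.

The assertion on generators follows by applying the result to $A+c$, with $\gamma=1$.\hfill$\square$

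\subsection{The endpoint of the Besov identity}
It remains to exclude (\ref{eqn11}) at the critical exponent when $q=\infty$. We use a gliding hump argument in the spirit of Levy \cite{Le}. Here $p=2$ is allowed.

\begin{proposition}\label{prop66}
There are no $0<\theta<1$ and no Banach space $Y$, continuously embedded in $L^p(K)$, such that $W=(L^p(K),Y)_{\theta,\infty}$.
\end{proposition}
\begin{proof}
Suppose otherwise. Then $\|f\|_\theta=\sup_{t>0}t^{-\theta}\mathcal K(t,f)$ is an equivalent norm on $W$. Fix a realization of the signs. By (\ref{eqn65}) and $\int g_k^2d\mu\geq c_*$, we have $\|g_k\|_W\asymp w_k$. So $f_k=g_k/\|g_k\|_\theta$ tends to $0$ in $L^p(K)$.

Choose $t_k$ with $\mathcal K(t_k,f_k)\geq t_k^\theta/2$, and note that $t_k^\theta\leq2\|f_k\|_p$. Fix $\delta>0$ with $2\delta^\theta\leq1/4$, and choose $y_k\in Y$ with
\[\|f_k-y_k\|_p+\delta t_k\|y_k\|_Y\leq2(\delta t_k)^\theta.\]
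Then $\|y_k\|_p\to0$ and $\mathcal K(t_k,y_k)\geq t_k^\theta/4$. Treating $t\leq\delta t_k$ and $t\geq\delta t_k$ separately, we also get $\|y_k\|_\theta\leq3$. Thus $\|y_k\|_W\asymp1$ and
\[t^{-\theta}\mathcal K(t,y_k)\leq\min\big\{3,\ t^{-\theta}\|y_k\|_p,\ t^{1-\theta}\|y_k\|_Y\big\}.\]
Pass to a subsequence, still denoted by $y_j$, for which $t^{-\theta}\mathcal K(t,y_j)\leq2^{-j}$ outside pairwise disjoint intervals. Then $\|\sum_{j=1}^N\pm y_j\|_W\lesssim1$ for all $N$ and all signs.

By (\ref{eqn62}), we may also assume that $\liminf_{t\to0}\|e_ty_j\|_p\gtrsim1$ for every $j$. Apply Khintchine's inequality to $\sum_j\pm(y_j(x)-y_j(x'))$ and integrate. For small $t$, this gives
\[2^{-N}\sum_\pm\Big\|e_t\sum_{j=1}^N\pm y_j\Big\|_p^p\gtrsim\big(1\wedge N^{p/2-1}\big)\sum_{j=1}^N\|e_ty_j\|_p^p\gtrsim N^{1\wedge(p/2)},\]
a contradiction for large $N$.
\end{proof}

\noindent\textit{Proof of Corollary \ref{cor13}.} By Section 3, the three fractals satisfy the assumptions of this section with the exponent $\mathscr S(p)=d_{w,p}/p>1$.

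For (a), Theorem \ref{thm11} settles the cases $s\neq\mathscr S(p)$. If $s=\mathscr S(p)$ and $q<\infty$, then $\Lambda^{p,q}_s(K)$ consists of constants, whereas $B^{p,q}_s(L)$ is dense in $L^p(K)$. If $s=\mathscr S(p)$ and $q=\infty$, the identity is excluded by (\ref{eqn21}) and Proposition \ref{prop66}.

For (b), the case $p\neq2$ is Theorem \ref{thm12}. For $p=2$, the space $\mathcal F_2$ is the domain of a Dirichlet form, so it equals $\dom(-\Delta)^{1/2}$ for the associated Laplacian $\Delta$.\hfill$\square$

\end{document}
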